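\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{\bf Two-Stream Completion of the Surrounded Vaidya Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We complete the Vaidya solution surrounded by cosmological fields beyond the surface where its null flux becomes negative. Following Ori, each shell of the stream is reversed when its energy is exhausted. For a given stream, this prescription has been carried out only when the turning surface is spacelike or, for the Maxwell field and under additional conditions, timelike. We prove that for Lipschitz mass and background functions with positive initial flux it yields a unique maximal solution of the Einstein equations, the ``\textit{two-stream surrounded Vaidya solution}'', whatever the causal character of the surface. This solution depends continuously on the data, its ingoing and outgoing fluxes are nowhere negative, and it can end only where the area radius tends to zero. Then, we show that an incoming stream cannot destroy a surrounded black hole. The exterior stays regular and settles to a Kiselev black hole of no smaller radius, even for data whose one-stream solution ends in a naked singularity. We apply these results to the radiation, quintessence, cosmological constant-like and phantom backgrounds.
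\end{abstract}

\section{Introduction}

Astrophysical black holes gain and lose energy, and they do so in the presence of other matter. The simplest exact model of the first feature is the Vaidya solution \cite{vaidya}, which was extended to charged streams in \cite{bonnor} and to null fluids with pressure in \cite{husain,wang}. A widely used model of the second is the static Kiselev solution \cite{kiselev}, whose source is an anisotropic fluid \cite{visser} with the averaged equation of state parameter $\omega$. Heydarzade and Darabi \cite{HD} combined the two in the surrounded Vaidya solution, where the mass $M$ and the background parameter $N$ are arbitrary functions of a null time. They found that the density of the stream changes sign at a radius $r_*$ whenever $\dot M$ and $\dot N$ have opposite signs. Accordingly, they either restricted the two functions or discarded the region of negative density as unphysical, see also \cite{vert}. However, this region may lie to the future of regular data with positive energy, and then one has to say what really happens there.

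On the other hand, the same difficulty has long been known for the charged Vaidya solution \cite{sullivan}. Dray \cite{dray} and Ori \cite{ori} observed that a shell has no energy left when it reaches $r_*$, and that it should turn around there. If the surface $r=r_*$ is spacelike, this is achieved by gluing an outgoing Vaidya metric to the ingoing one. The gluing was extended to other dimensions and theories in \cite{cgv}, and by Creelman and Booth \cite{CB} to the Husain fluids which correspond to $0<\omega\leq\frac13$. Kehle and Unger \cite{KU} used it in their study of extremal black hole formation. If the surface is timelike, the reflected shells cross the later ones. Then gluing fails, and the turning surface becomes an unknown free boundary. This case is not exceptional: for the constant rates $\dot M$ and $\dot N$ plotted in \cite{HD}, the radius $r_*$ is constant, so the surface is timelike wherever it lies in the static region.

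The closest earlier work is that of Bick \cite{bick} on the Maxwell case. He found that the metric and the charge obey a decoupled system in the crossing region, and he constructed solutions with a prescribed timelike turning surface. For a given incoming beam, he obtained a conditional result on the formation of such a surface, valid in the Reissner-Nordstr\"om exterior and subject to a technical regularity condition. To our knowledge, there is no existence or uniqueness theorem for general beams, whose turning surface may change type or contain null pieces, nor for timelike turning in the other backgrounds.

Here we prove such a theorem. The idea is to avoid tracking the free boundary. The turning rule can be written as one Volterra equation with a discontinuous kernel, and this equation is Lipschitz in the $L^1$ norm along the rays of the stream. The paper is arranged as follows. In section 2, we introduce the general two-stream solution and analyze its existence and uniqueness (Theorem 1), its energy conditions and domain (Theorem 2), its turning surface, and the final state of the black hole (Theorem 3). Sections 3 and 4 treat the particular backgrounds, and section 5 contains our conclusions.

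\section{The General Two-Stream Surrounded Vaidya Solutions}

We use units in which $G_{\mu\nu}=T_{\mu\nu}$. The solution of \cite{HD} is
\begin{equation}\label{vaidya}
ds^2=-f\,dv^2+2\epsilon\,dv\,dr+r^2d\Omega^2,\qquad f=1-\frac{2M(v)}{r}-\frac{N(v)}{r^{3\omega+1}},
\end{equation}
with $\epsilon=+1$ for an ingoing and $\epsilon=-1$ for an outgoing stream. We call it the one-stream solution. Its source is the null radiation $\sigma\,dv^2$ together with the background ${\mathcal T^\mu}_\nu={\rm diag}(-\rho,-\rho,p,p)$, where
\begin{equation}
\sigma=\epsilon\left(\frac{2\dot M}{r^2}+\frac{\dot N}{r^{3\omega+2}}\right),\qquad
\rho=-\frac{3\omega N}{r^{3\omega+3}},\qquad p=\frac{1+3\omega}{2}\rho .
\end{equation}
For $\omega\neq0$ and $\dot M\dot N<0$, the density $\sigma$ changes sign at $r_*=(-\dot N/2\dot M)^{1/3\omega}$. Table 1 lists the cases in which the shells run into the region $\sigma<0$. These are the cases III and VI of Tables 1 and 2 in \cite{HD}. The other cases with a sign change, II and VII, are their time reverses, and our results apply to them toward the past.

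\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|l|}\hline
$\epsilon$&$\omega$&$\dot M$&$\dot N$&$\sigma<0$ for&Process in the completed solution\\\hline
$+1$&$+$&$+$&$-$&$r<r_*$&Ingoing stream is reflected\\\hline
$+1$&$-$&$-$&$+$&$r<r_*$&Ingoing stream is reflected\\\hline
$-1$&$+$&$+$&$-$&$r>r_*$&Outgoing stream falls back\\\hline
$-1$&$-$&$-$&$+$&$r>r_*$&Outgoing stream falls back\\\hline
\end{tabular}
\caption{The cases in which the one-stream solution fails to the future.}
\end{table}

The background changes across each shell, so we must specify which quantity is additive when shells cross. We call it the charge $Q$ and set $N=\mathcal N(Q)$, with a smooth function $\mathcal N$. Examples are the linear law $\mathcal N=-{\rm sgn}(\omega)\,Q$ and, for $\omega=\frac13$, the Maxwell law $\mathcal N=-Q^2$. Let $\bar Q(v)$ be the charge in (\ref{vaidya}), and let $q=d\bar Q/dv$. With $W(r,Q)=\mathcal N(Q)/2r^{3\omega}$, we have
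\begin{equation}\label{W}
f=1-\frac{2(M+W)}{r},\quad \rho=\frac{2W_r}{r^2},\quad p=-\frac{W_{rr}}{r},\quad r^2\sigma=2\epsilon(\dot M+qW_Q),
\end{equation}
where subscripts denote partial derivatives. We also define $E=2W_{rQ}$, which will be the force per unit charge. The general analysis uses only (\ref{W}), so $W$ may be any smooth function. In particular, it may include further static fields.

Next, we fix $r_0>0$ and define $r(u,v)$ by $r_v=\epsilon f/2$ and $r(u,0)=r_0-\epsilon u$. This brings (\ref{vaidya}) to the form
\begin{equation}\label{dn}
ds^2=-2h\,du\,dv+r^2d\Omega^2,
\end{equation}
with $h=-\epsilon r_u>0$. We keep only the values of $r$ and $h$ on the ray $v=0$, $u\geq0$ and on the ray $\mathcal C=\{u=0,\ v\geq0\}$, as characteristic data. The rays are taken as far as $r$ is positive and finite. For $\epsilon=-1$, the ray $v=0$ is taken only within the static region $f>0$. Our assumptions are the following.
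\begin{itemize}
\item[(a)] $M$ and $\bar Q$ are Lipschitz functions, constant for $v\geq v_1$.
\item[(b)] $E>0$ for $r>0$ and $Q_-\leq Q\leq Q_+$, where $Q_0=\bar Q(0)$ and $Q_\pm=Q_0\pm\int_0^{v_1}\max(\pm q,0)\,dv$.
\item[(c)] The initial flux $a(v)=r^2\sigma|_{\mathcal C}$ is nonnegative, and is positive where $q>0$.
\end{itemize}
For the linear law, $E=3|\omega|r^{-3\omega-1}$, so (b) holds for every $\omega\neq0$. For the Maxwell law, $E=2Q/r^2$, so (b) means $Q_->0$.

We now look for a metric (\ref{dn}) with the source
\begin{equation}\label{T}
T=\mathcal T\big(r,Q(u,v)\big)+\frac{A}{r^2}\,dv^2+\frac{B}{r^2}\,du^2,
\end{equation}
where $A$ and $B$ describe the two streams. Two of the Einstein equations are
\[
G_{uv}=\frac{(r^2)_{uv}+h}{r^2}=h\rho,\qquad
{G^\theta}_\theta=-\frac1h\left(\frac{2r_{uv}}{r}+(\ln h)_{uv}\right)=p .
\]
In the variables $\phi=r^2$ and $\psi=\ln(rh)$, familiar from dilaton gravity \cite{gkv}, they read
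\begin{equation}\label{wave}
\phi_{uv}=-e^\psi V,\qquad \psi_{uv}=-e^\psi V_\phi,\qquad V(\phi,Q)=\frac{1-2W_r}{r}.
\end{equation}
The remaining two are $A=\psi_v\phi_v-\phi_{vv}$ and $B=\psi_u\phi_u-\phi_{uu}$, that is,
\begin{equation}\label{ray}
\partial_v\left(\frac{r_v}{h}\right)=-\frac{A}{2rh},\qquad \partial_u\left(\frac{r_u}{h}\right)=-\frac{B}{2rh}.
\end{equation}
Differentiating $A$ and $B$ and using (\ref{wave}), we obtain the conservation laws
\begin{equation}\label{bianchi}
A_u=-\Gamma Q_v,\qquad B_v=-\Gamma Q_u,\qquad \Gamma=-e^\psi V_Q=hE>0 .
\end{equation}

The shell labelled by $v$ carries the charge $q\,dv$. By (\ref{bianchi}), its energy is $(a-qP)\,dv$, where
\begin{equation}\label{P}
P(u,v)=\int_0^u\Gamma(u',v)\,du' .
\end{equation}
For $q\leq0$ this energy never decreases. For $q>0$ it may vanish, at a value $u=U(v)>0$. We adopt the rule of \cite{dray,ori} that the shell then leaves along the ray $u=U(v)$, keeping its charge. A ray of constant $u$ crosses exactly those shells which have not turned earlier. Therefore
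\begin{equation}\label{Q}
Q(u,v)=Q_0+\int_0^v q(v')\chi(u,v')\,dv',\qquad
\chi=\begin{cases}1,& qP\leq a,\\ 0,& qP>a.\end{cases}
\end{equation}
Writing $Z=(\phi,\psi)$ and $F=-e^\psi(V,V_\phi)$, the equations (\ref{wave}) become
\begin{equation}\label{Z}
Z(u,v)=Z^{\rm in}(u,v)+\int_0^u\!\!\int_0^vF(Z,Q)\,dv'du',
\end{equation}
where $Z^{\rm in}=Z(u,0)+Z(0,v)-Z(0,0)$ is given by the data and is of class $C^{1,1}$.

A \textit{two-stream solution} on a rectangle $R=[0,u_R]\times[0,v_R]$ is a continuous $Z$ with $\phi>0$, together with a measurable $Q$ with values in $[Q_-,Q_+]$, satisfying (\ref{P})--(\ref{Z}). For the Maxwell law, $A/q$ is proportional to the momentum of the charged particles and (\ref{bianchi}) is the Lorentz force law, so this is Ori's model. Away from the turning surface, (\ref{wave}) and $Q_{uv}=0$ are then the decoupled system of \cite{bick}.

\subsection{The Analysis of Existence and Uniqueness}

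We fix $R$ and a compact box $K\subset(0,\infty)\times\mathbb R$. In $F$ and $\Gamma$, we replace $Z$ by its nearest point in $K$. The truncated functions are bounded and Lipschitz in $(Z,Q)$, and $\Gamma\geq c$ for a constant $c>0$. Below, $k$ denotes constants depending on $R$, $K$, $W$ and the bounds for $Q$ and $q$.

Consider the pairs $(Z,Q)$ such that $Z$ is continuous on $R$, the map $v\mapsto Q(\cdot,v)$ is continuous into $L^1(0,u_R)$, and $Q_-\leq Q\leq Q_+$. The right hand sides of (\ref{Z}) and (\ref{Q}) define a map $(Z,Q)\mapsto(\hat Z,\hat Q)$ of this set into itself. We compare two pairs. They may belong to different data, provided that $E>0$ on a common interval of charges. Let
\[
d(v)=\sup_u|Z_1-Z_2|+\int_0^{u_R}|Q_1-Q_2|\,du .
\]
The Lipschitz property of $\Gamma$ and $F$ gives
\begin{align}
\sup_u|P_1-P_2|&\leq k\,d(v),\label{e1}\\
\sup_u|\hat Z_1-\hat Z_2|&\leq\sup_R|Z_1^{\rm in}-Z_2^{\rm in}|+k\int_0^vd(v')\,dv' .\label{e2}
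\end{align}
To estimate the discontinuous term, we fix $v$ and set
\[
\eta=\sup_u\big|(a_1-q_1P_1)-(a_2-q_2P_2)\big|\leq|a_1-a_2|+k|q_1-q_2|+k\,d(v).
\]
At a point where $\chi_1\neq\chi_2$, one of the two brackets is negative and the other is not, so $|a_1-q_1P_1|\leq\eta$. Since $P_1$ grows at a rate of at least $c$, for $q_1\neq0$ such points lie in an interval of length at most $2\eta/(c|q_1|)$. Then, for any sign of $q_1$ and $q_2$,
\begin{equation}\label{key}
\int_0^{u_R}|q_1\chi_1-q_2\chi_2|\,du\leq u_R|q_1-q_2|+\frac{2\eta}{c}.
\end{equation}
Integrating (\ref{key}) in $v$ and adding (\ref{e2}), we find for the distance of the images
\begin{equation}\label{gron}
\hat d(v)\leq k\Delta+k\int_0^vd(v')\,dv',
\end{equation}
where
\[
\Delta=\sup_R|Z_1^{\rm in}-Z_2^{\rm in}|+|\bar Q_1(0)-\bar Q_2(0)|+\|a_1-a_2\|_{L^1}+\|q_1-q_2\|_{L^1}.
\]
For equal data $\Delta=0$, and the map contracts the complete metric $\sup_ve^{-2kv}d(v)$ by the factor $\frac12$. Thus, the truncated problem has exactly one solution on the whole of $R$. The equation (\ref{Q}) then defines $Q$ at every point.

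It remains to remove the truncation. Two solutions of the original problem on $R$ take values in a common box $K$, so they coincide. Given a solution on $R$, we choose $K$ containing its values in its interior and solve the truncated problem on a larger rectangle. The result agrees with the given solution on $R$. By continuity it stays in $K$ on a slightly larger rectangle, where it solves the original problem. The same argument applies when $R$ is a segment of an initial ray. Let $\mathcal D$ be the union of all rectangles which carry a solution. Applying also Gronwall's inequality to (\ref{gron}), we arrive at the following result.

\begin{theorem}
For all data obeying {\rm (a)--(c)}, there is a unique maximal two-stream solution. Its domain $\mathcal D$ is a relatively open past set containing both initial rays. On a rectangle where two solutions exist with values in $K$, one has $\sup_vd(v)\leq k\Delta$.
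\end{theorem}

\subsection{The Analysis of the Energy Conditions and the Maximal Domain}

By (\ref{Z}), $Z$ is locally Lipschitz and
\begin{equation}\label{der}
Z_v=Z_v(0,v)+\int_0^uF\,du',\qquad Z_u=Z_u(u,0)+\int_0^vF\,dv' .
\end{equation}
By (\ref{Q}), $Q$ is Lipschitz in $v$. It is nonincreasing in $u$, because only the shells with $q>0$ can turn. Hence $Z_v$ is locally Lipschitz in both variables, while $Z_u$ is Lipschitz in $v$ and of bounded variation in $u$. The Einstein tensor of a Lipschitz metric is a well defined distribution \cite{GT}, and (\ref{wave}) holds. Then, the Einstein equations hold with the source (\ref{T}), where $A$ and $B$ are defined by (\ref{ray}). We have to show that these are the fluxes of the shells.

The derivation of the first law in (\ref{bianchi}) uses only the product and chain rules for Lipschitz functions, so it remains valid. With $A(0,v)=a$ and $Q_v=q\chi$, it gives
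\begin{equation}\label{A}
A=a-q\int_0^u\Gamma\chi\,du'=\max(a-qP,0)\geq0 .
\end{equation}
For the second law we use the chain rule for functions of bounded variation \cite{volpert}, which here reads
\[
\partial_u(e^\psi V)=e^\psi(\psi_uV+V_\phi\phi_u)-\tilde\Gamma\,\partial_uQ .
\]
In this formula $\tilde\Gamma=\Gamma$ where $Q$ is continuous, while at a jump $\tilde\Gamma$ is the mean of $\Gamma$ over the charges spanned by the jump. In both cases $\tilde\Gamma>0$. Since $B=0$ on $v=0$, we obtain
\begin{equation}\label{B}
B(\cdot,v)=\int_0^v\tilde\Gamma\,(-\partial_uQ)(\cdot,v')\,dv'\geq0
\end{equation}
as a measure in $u$. The measure $-\partial_uQ(\cdot,v')$ is the image under $U$ of the charge of the turning shells with labels below $v'$. So (\ref{B}) says that each turned shell starts with zero energy and gains it at the rate $\tilde\Gamma$ per unit charge, as required.

The function $Q$ jumps across a ray $u=u_0$ only if $U=u_0$ on a set of positive measure. This happens for at most countably many rays, each of which carries a thin null shell of positive energy. By (\ref{der}), the metric is $C^1$ at all other points. In particular, there is no surface layer on the non-null parts of the turning surface.

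We now determine where the solution can end. Suppose that $[0,u_R)\times[0,v_R)\subset\mathcal D$, with $u_R$ and $v_R$ in the range of the data, and that $r$ is bounded away from zero on this set. By (\ref{ray}), (\ref{A}) and (\ref{B}),
\begin{equation}\label{mono}
\frac{r_u}{h}\leq-\epsilon,\qquad \frac{r_v}{h}\leq\frac{\epsilon}{2}f(0,r_0-\epsilon u).
\end{equation}
For $\epsilon=+1$, the first inequality gives $r\leq r(0,v)$ and $\int h\,du\leq r(0,v)$. For $\epsilon=-1$, the second gives $r_v\leq-c'h$ with $c'>0$, so $r\leq r(u,0)$ and $\int h\,dv\leq r(u,0)/c'$. In both cases $r$ is bounded and $\iint h\,du\,dv$ is finite. As $|\psi_{uv}|=hr|V_\phi|$ is bounded by a multiple of $h$, the function $\psi$ is bounded too. We can therefore choose $K$ containing all the values of $Z$. The truncated solution on the closed rectangle agrees with ours on the half-open one. By continuity it stays in $K$, so $(u_R,v_R)\in\mathcal D$.

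Finally, null radiation of nonnegative density obeys all the usual energy conditions. The background obeys the weak one if $\rho\geq0$ and $\rho+p\geq0$, and the dominant one if $\rho\geq|p|$. This proves the following.

\begin{theorem}
The two-stream solution satisfies the Einstein equations in the sense of distributions, with $A\geq0$ and $B\geq0$ throughout $\mathcal D$. For a Kiselev background with $\rho\geq0$ on $[Q_-,Q_+]$, it obeys the weak energy condition if $\omega\geq-1$, and the dominant one if $-1\leq\omega\leq\frac13$. If $[0,u_R)\times[0,v_R)\subset\mathcal D$ but the corner $(u_R,v_R)$, taken in the range of the data, is not in $\mathcal D$, then $\inf r=0$ on this set.
\end{theorem}

\subsection{The Analysis of the Turning Surface}

The metric induced on the turning surface $u=U(v)$ is $-2hU'dv^2+r^2d\Omega^2$. Hence the surface is timelike for $U'>0$ and spacelike for $U'<0$. Theorems 1 and 2 make no assumption on this sign. The following points describe the solution in more detail.

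\begin{enumerate}
\item \textbf{The region before the turn.} The one-stream solution obeys (\ref{wave}) with $Q=\bar Q$, and (\ref{bianchi}) gives $a-qP=r^2\sigma$ for it. So it solves (\ref{P})--(\ref{Z}) on every rectangle on which $\sigma\geq0$. By uniqueness, the two solutions coincide there. In particular, $\mathcal C$ can be moved within this region without changing the solution.

\item \textbf{The region after the turn.} Where $A=0$ and $Q_v=0$, the ratio $\lambda=r_v/h$ depends only on $u$. Let $f$ now denote $(\nabla r)^2=-2\lambda r_u$. Then $rf=-\lambda\phi_u$, and (\ref{wave}) gives $\partial_v(rf)=(1-2W_r)r_v$. Where $\lambda\neq0$, we set $d\tau=du/|\lambda|$ and obtain
\begin{equation}\label{out}
\begin{gathered}
ds^2=-f\,d\tau^2-2\,{\rm sgn}(\lambda)\,d\tau\,dr+r^2d\Omega^2,\\
f=1-\frac{2\tilde M(u)+2W(r,\tilde Q(u))}{r}.
\end{gathered}
\end{equation}
This is again a surrounded Vaidya solution. If $r=r_*$ is spacelike, the rectangle below each of its points has $\sigma\geq0$. Then points 1 and 2 reproduce the gluing of \cite{ori,CB}.

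\item \textbf{Smooth timelike surfaces.} Let $q\geq0$ and $a=q\pi$, with $q$ and $\pi>0$ smooth on $[0,v_1]$, and let the first shell turn in $\mathcal D$. We define $U$, and likewise $r_*$, by $P=\pi$ also at the zeros of $q$. Since $P$ is Lipschitz and $P_u=\Gamma\geq c$, the function $U$ is locally Lipschitz. Hence
\[
P_v=\int_0^u(\Gamma_Z\cdot Z_v+\Gamma_Q\,q\chi)\,du'
\]
is continuous. As $|Q-Q_0|\leq kv$, both $P_u$ and $P_v$ tend to their one-stream values at the first turning point. The difference quotients of $U$ near $v=0$ therefore tend to the slope of the curve $r(u,v)=r_*(v)$ in (\ref{vaidya}), which is given by
\begin{equation}\label{slope}
hU'(0)=\tfrac12f(0,r_*(0))-\epsilon\,\dot r_*(0).
\end{equation}
If this is positive, $U$ is strictly increasing on some interval $[0,v_2]$. On any such interval, (\ref{Q}) gives
\[
Q=\begin{cases}\bar Q(v),&u\leq U(0),\\
Q_0+\bar Q(v)-\bar Q(U^{-1}(u)),&U(0)\leq u\leq U(v),\\
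Q_0,&u\geq U(v).\end{cases}
\]
So $Q$ is continuous, $P$ is $C^1$, and $U$ is $C^1$ with $\Gamma U'=\dot\pi-P_v$.

Suppose that $U'>0$ and $U\in C^j$. Then $Q$ is $C^j$ on each of the three closed pieces. The rays cross the surface transversally, so repeated use of (\ref{der}) shows the same for $Z$, $Z_u$, $Z_v$ and then $P_v$. The formula for $U'$ now gives $U\in C^{j+1}$. By induction, the surface is smooth and the metric is piecewise smooth for as long as $U'>0$. Across the surface $F$ is continuous, so by (\ref{der}) the second derivatives of $Z$ are continuous as well, and the metric is $C^{2,1}$. This is the regularity of the examples in \cite{bick}. Here it follows from the data alone, with no restriction to the exterior.

\item \textbf{The true turning radius.} For the linear law, $E$ depends only on $r$. Let $\sigma(v,r)$ be the one-stream density. Along a shell with $q>0$ which has not yet turned, (\ref{W}), (\ref{bianchi}) and (\ref{mono}) give
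\[
\epsilon\,\partial_u\big(A-r^2\sigma(v,r)\big)=-qE\,(r_u+\epsilon h)\geq0,
\]
and the bracket vanishes on $\mathcal C$. For $\epsilon=+1$ it follows that $\sigma\leq0$ at the turning point. For $\epsilon=-1$ it follows that $\sigma\geq0$ up to the turning point. In both cases, the turning radius is at most $r_*$. It is strictly smaller if the shell has crossed turned shells of positive total energy, because the first inequality in (\ref{mono}) is then strict.
\end{enumerate}

\subsection{The Analysis of the Final State of the Black Hole}

Let $\epsilon=+1$, and let the stream fall on a black hole. By this we mean that $f(0,r)$ vanishes at a radius $r_+<r_0$ and is positive on $(r_+,r_0]$. We also assume that $\mathcal C$ exists for all $v\geq0$ with $f>0$ on it. We follow the monotonicity method of Dafermos \cite{dafermos}, with Theorem 2 as the extension principle.

Let $u_H$ be the supremum of those $u$ for which the segment $[0,u]\times\{v_1\}$ lies in $\mathcal D$ and has $r_v>0$. It is positive, because $r_v$ is continuous and is positive on $\mathcal C$. Since $r_v/h$ is nonincreasing in $v$, we have $r_v>0$ on $[0,u_H)\times[0,v_1]$. On $v=0$ this requires $f(0,r_0-u)>0$ for all $u<u_H$, so $u_H\leq r_0-r_+$. Consequently
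\[
r(u,v)\geq r_0-u\geq r_+
\]
on this set, and Theorem 2 gives $(u_H,v_1)\in\mathcal D$. As $\mathcal D$ is open, the definition of $u_H$ forces $r_v(u_H,v_1)=0$.

For $v\geq v_1$ we have $A=Q_v=0$, so $r_v/h=\lambda(u)$. This function is positive for $u<u_H$ and zero at $u_H$. Thus $r\geq r_+$ persists, and Theorem 2 shows that $[0,u_H]\times[0,\infty)\subset\mathcal D$. For $v\geq v_1$, the ray $u=u_H$ has a constant radius $r_H\geq r_+$, and the region $u<u_H$ has the outgoing form (\ref{out}). Since $\lambda$ is Lipschitz and vanishes at $u_H$,
\[
\tau=\int_0^u\frac{du'}{\lambda(u')}\longrightarrow\infty\qquad{\rm as}\quad u\to u_H .
\]
In this limit, the monotone function $\tilde Q$ tends to a value $Q_H$. Also $f=-2\lambda r_u$ tends to zero on $v=v_1$, so $\tilde M$ tends to $M_H=\frac12r_H-W(r_H,Q_H)$. The static function $f_H=1-2(M_H+W(r,Q_H))/r$ then has $f_H(r_H)=0$ and $f_H'(r_H)=V(r_H^2,Q_H)$.

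To find the sign of this derivative, we differentiate $2\lambda=e^{-\psi}\phi_v$ and get
\[
2\lambda'=-V-2\psi_u\lambda .
\]
If $V(r_H^2,Q_H)$ were negative, $\lambda$ would be increasing just below $u_H$. This is impossible, because $\lambda>0=\lambda(u_H)$ there. Hence $f_H'(r_H)\geq0$.

For a Kiselev background with $\omega>0$, suppose in addition that $\mathcal C$ reaches $r=\infty$. Along a ray of constant $v\geq v_1$ we have $dr/d\tau=-f/2$, and $f$ is bounded for $r\geq r_+$. Hence $r(u,v)\geq r(0,v)-k\tau(u)$, and every ray with $u<u_H$ reaches infinity. The rays with $u\geq u_H$ do not, because $r_u<0$. As $f\to1$ at infinity, $\tau$ is the Bondi time. We have obtained the following result.

\begin{theorem}
Let a stream obeying {\rm (a)--(c)} fall on a black hole of radius $r_+$ in the above sense. Then there is $u_H>0$ such that the solution exists, with $r\geq r_+$, for all $u\leq u_H$ and $v\geq0$. For $v\geq v_1$ and $u<u_H$ it is an outgoing surrounded Vaidya solution whose retarded time extends to infinity. Its parameters converge to those of a static black hole with
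\begin{equation}\label{final}
f_H(r_H)=0,\qquad f_H'(r_H)\geq0,\qquad r_H\geq r_+ .
\end{equation}
If $\omega>0$ and $\mathcal C$ reaches infinity, then null infinity is future complete and $u=u_H$ is the event horizon.
\end{theorem}

\section{Two-Stream Vaidya Black Hole Surrounded by the Dust and Radiation Fields}

\subsection{Stream-Background Field Interactions}

For dust, $\omega=0$ and $r^2\sigma$ does not depend on $r$. No shell loses its energy, so the one-stream solution needs no completion.

For radiation, $\omega=\frac13$ and $r_*=-\dot N/2\dot M$. With the linear law, Theorems 1--3 apply directly, and the dominant energy condition holds if $Q_-\geq0$. With the Maxwell law they apply if $Q_->0$, which includes every like-charged beam on a Reissner-Nordstr\"om background. For constant rates $\dot M>0$ and $\dot N<0$, (\ref{slope}) shows that the turning surface starts out timelike whenever $f(0,r_*)>0$.

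The Maxwell law can also be treated for $Q_0=0$, although (b) then fails. Let $q\geq0$ and $\bar Q(v)>0$ for $v>0$. Suppose that the leading shells have a positive energy per unit charge, that is, $a\geq\pi_0q$ near $v=0$ with a constant $\pi_0>0$. In the truncated problem, $0\leq Q\leq\bar Q(v)$ implies $P\leq k\bar Q(v)$. So there is $v_0>0$ such that no shell with $v\leq v_0$ turns in $R$. Every solution therefore has $Q=\bar Q$ for $v\leq v_0$, and $Q\geq\bar Q(v_0)>0$ for $v\geq v_0$. These conditions define a closed set preserved by the map of section 2.1. On this set $\chi=1$ for $v\leq v_0$ and $\Gamma\geq c$ for $v\geq v_0$, so the contraction argument is unchanged. The proofs of Theorems 2 and 3 need only $\Gamma\geq0$. Thus existence, uniqueness and Theorem 2 extend to such beams on Minkowski and Schwarzschild backgrounds, and Theorem 3 extends to the latter.

\subsection{Final State Analysis}

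For $\omega>0$ and $N<0$, the static function $f$ has a zero exactly when $2M\geq\min_r(r+|N|r^{-3\omega})$, that is, when
\begin{equation}\label{ext}
2M\geq\left(1+\frac1{3\omega}\right)\big(3\omega|N|\big)^{\frac1{1+3\omega}} .
\end{equation}
For radiation this reads $M\geq\sqrt{|N|}$. Take constant rates $\dot M>0$ and $\dot N<0$ on $[0,v_1]$, with $|\dot N|$ so large that $M(v_1)$ and $N(v_1)$ violate (\ref{ext}). For large $r_0$, all the assumptions of Theorem 3 hold. The one-stream solution ends with a naked singularity. In the completed solution, null infinity is complete and the final parameters obey (\ref{ext}).

\section{Two-Stream Vaidya Black Hole Surrounded by the Quintessence, Cosmological Constant and Phantom Fields}

\subsection{Stream-Background Field Interactions}

For these fields $s=-3\omega$ equals $2$, $3$ and $4$, respectively. The linear law gives
\[
N=Q,\qquad W=\tfrac12Qr^s,\qquad E=s\,r^{s-1},\qquad r_*=\left(-\frac{2\dot M}{\dot N}\right)^{1/s}.
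\]
Consider an evaporating object, with $\epsilon=-1$ and $\dot M<0$, and let $\dot N>0$. In the one-stream solution its flux is negative at all radii beyond $r_*$. By point 4 of section 2.3, in the completed solution no shell gets beyond $r_*$ without turning, so the background confines the radiation.

If $Q_-\geq0$, the dominant energy condition holds everywhere for the quintessence and cosmological fields. For the phantom field both fluxes are still nonnegative. However, the background itself has $\rho+p=-\rho/2$, and no treatment of the streams can change this.

\subsection{Final State Analysis}

The conditions (\ref{final}) read $2M_H=r_H-N_Hr_H^s$ and $sN_Hr_H^{s-1}\leq1$. Together with $r_H\geq r_+$, they give
\begin{equation}\label{bounds}
M_H\geq\frac{s-1}{2s}\,r_+,\qquad N_H\leq\frac{1}{s\,r_+^{s-1}} .
\end{equation}
These bounds do not depend on the stream, and they are listed in Table 2.

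\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Field&$\omega$&Lower bound for $M_H$&Upper bound for $N_H$\\\hline
Quintessence&$-2/3$&$r_+/4$&$1/(2r_+)$\\\hline
Cosmological constant&$-1$&$r_+/3$&$1/(3r_+^2)$\\\hline
Phantom&$-4/3$&$3r_+/8$&$1/(4r_+^3)$\\\hline
\end{tabular}
\caption{Bounds on the final state of a black hole of initial radius $r_+$.}
\end{table}

The one-stream solution obeys no such bounds. Take $\epsilon=+1$, $N(0)\geq0$ and the constant rates $\dot M=-\mu<0$ and $\dot N=2\mu/r_*^s$ on $[0,v_1]$. Then
\[
r^2\sigma=2\mu\left[\left(\frac r{r_*}\right)^s-1\right],\qquad f(v,r)=f(0,r)-v\,r\sigma .
\]
We fix the product $\mu v_1>M(0)$, and take $r_0-r_*>0$ and $v_1$ small. During the pulse, $\mathcal C$ stays near $r_0$, with $f>0$ and $\sigma>0$. Afterwards $f$ stays positive and bounded on it, so Theorem 3 applies. The one-stream solution ends with a naked singularity of negative mass, while the completed one ends with a black hole obeying (\ref{bounds}).

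This includes the phantom background, because Theorem 3 uses the energy condition only in the radial null directions. A phantom perfect fluid violates it in these directions and can shrink a black hole \cite{bde}. The phantom Kiselev fluid with nonnegative fluxes cannot reproduce that effect.

\section{Conclusion}

We have continued the surrounded Vaidya solution through the region in which its flux would become negative. Our results can be summarized as follows.
\begin{itemize}
\item For all data obeying (a)--(c), the turning rule determines a unique maximal solution, which depends continuously on the data. The turning surface may be spacelike, timelike, null or of changing type. This contains the known gluing constructions, and it settles the evolution problem for like-charged Ori beams on a Reissner-Nordstr\"om background.

\item Both fluxes are nonnegative everywhere. The restrictions which \cite{HD} imposes on $\dot M$ and $\dot N$ at every radius are needed only on the initial ray. For $\rho\geq0$ and $-1\leq\omega\leq\frac13$, the dominant energy condition holds throughout.

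\item For smooth data, a surface which starts out timelike stays smooth as long as it is timelike, and the metric is $C^{2,1}$ across it. For the linear law, crossing streams move the turning radius below $r_*$.

\item A surrounded black hole survives every admissible incoming stream, and its final radius is at least its initial one. The naked singularities which the one-stream solution produces from such a black hole come from following the shells into the region of negative energy.
\end{itemize}
The turning rule and the law $\mathcal N(Q)$ are assumptions on the matter, as they are in Ori's model. We have not treated forces $E$ which vanish at a turning point or change sign. Also, Theorem 3 concerns a black hole which is already present, and it does not exclude naked singularities forming at an initially regular center.

\end{document}
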